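# On the Arthur packets of Sp(2n,ℝ) containing a representation with a scalar or minuscule K-type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\pi$ be an irreducible representation of $\mathrm{Sp}(2n,\mathbb R)$ containing a $K$-type $\det^m\otimes\Lambda^\ell\mathbb C^n$. We determine all the Arthur packets containing $\pi$, show that $\pi$ has multiplicity one in each, and compute the associated character $\rho_\pi$ of the component group. The infinitesimal character is arbitrary, and $\pi$ need not be a highest weight module. The results of Mœglin and Renard on scalar unitary highest weight modules and on the modules $\sigma_{n,k}$ are special cases.

## 1. Introduction

Let $G=\mathrm{Sp}(2n,\mathbb R)$, with maximal compact subgroup $K\simeq \mathrm U(n)$. For $m\in\mathbb Z$ and $0\le\ell\le n$, put
$$\tau_{m,\ell}={\det}^m\otimes\Lambda^\ell\mathbb C^n .$$
These are the *minuscule* $K$-types. They are exactly the $K$-types that occur at most once in every irreducible representation of $G$ (Remark 3.2). They include the *scalar* $K$-types $\det^m$.

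To a parameter $\psi:W_{\mathbb R}\times\mathrm{SL}_2(\mathbb C)\to\mathrm{SO}(2n+1,\mathbb C)$, Arthur [Art] attaches a unitary representation
$$\pi^A(\psi)=\bigoplus_{\pi\in\Pi(\psi)}\pi\boxtimes\rho_\pi$$
of $G\times A(\psi)$, where $A(\psi)$ is the component group of the centraliser of $\psi$. Given $\pi$, one asks which packets $\Pi(\psi)$ contain it, whether the multiplicity $\dim\rho_\pi$ is one, and what $\rho_\pi$ is.

Mœglin and Renard [MR3] answered these questions for the scalar unitary highest weight modules $\pi_n(m)$ and for a family $\sigma_{n,k}$. The contragredients of these modules contain $\det^m$ and $\tau_{k,2k}$ respectively. In their setting the $K$-type fixes the infinitesimal character, and $\psi$ has at most three unipotent summands. Their proofs use theta lifts and the Siegel–Weil formula. Atobe [Ato] treats holomorphic discrete series, and Horinaga [Hor] treats the unitary lowest weight modules of $\mathrm U(p,q)$.

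General packets are obtained from unipotent ones by cohomological induction [MR1, MR2], and unipotent packets by iterated theta lifts [Mœ, DHSX]. The induction usually takes place outside the good range, so these constructions do not directly show which packets contain a given representation.

Our aim is to remove the highest weight hypothesis. We answer the three questions for every irreducible representation with a minuscule $K$-type. Passing to contragredients, we may assume $m\ge0$. Parabolic induction reduces the problem to parameters of *good parity* (§4.3), which have the form
$$\psi=\bigoplus_{i=1}^r\eta_i\boxtimes R[2c_i+1]\ \oplus\ \bigoplus_{j=1}^s\delta_{t_j}\boxtimes R[a_j].\tag{1.1}$$
Here $R[a]$ is the irreducible representation of $\mathrm{SL}_2(\mathbb C)$ of dimension $a$, and $\eta_i\in\{1,\mathrm{sgn}\}$. The representation $\delta_t$ is the parameter of the discrete series of $\mathrm{GL}_2(\mathbb R)$ with infinitesimal character $(t/2,-t/2)$. We have $t_j>0$ and $t_j+a_j$ odd. Put
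$$A_j=\frac{t_j+a_j-1}2,\qquad B_j=\frac{t_j-a_j+1}2 .$$

**Theorem 1.1.** *Let $m\ge0$ and let $\psi$ be as in (1.1). Let $D$ be the multiset formed by the segments $\{|B_j|,\dots,A_j\}$ and by the $c_i$ with $\eta_i\ne\mathrm{sgn}^m$. An irreducible representation $\pi$ containing $\det^m$ belongs to $\Pi(\psi)$ if and only if it has the infinitesimal character of $\psi$ and the following conditions hold.*

- *(S1) $D=\{x_1>\dots>x_h\}$ has no repetition, and $x_k<m$ and $x_k\equiv m-k \pmod 2$ for all $k$.*
- *(S2) If $0<x<m$, $x\notin D$ and $x+|D\cap(x,\infty)|\equiv m-1\pmod 2$, then the number of $i$ with $c_i\ge x$ is even.*

*In that case $\pi$ has multiplicity one in $\Pi(\psi)$.*

The main theorem of [MR3] is the case of infinitesimal character $(m-1,\dots,m-n)$. For all minuscule $K$-types, put
$$I_j=\{x\in\mathbb Z:\max(B_j,1-B_j)\le x\le A_j\},\qquad S=\bigcup_jI_j,\qquad F=\{1,\dots,m\}\setminus S .$$
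Let $\psi_{\ge x}$ be the sum of the summands of (1.1) with $c_i\ge x$ or $A_j\ge x$. Write $F=F_{\rm odd}\sqcup F_{\rm even}$ according to the parity of $\dim\psi_{\ge x}$.

**Theorem 1.2.** *Let $m\ge0$. Some member of $\Pi(\psi)$ contains one of $\tau_{m,0},\dots,\tau_{m,n}$ if and only if the following conditions hold.*

- *(H1) The $I_j$ are pairwise disjoint and contained in $\{1,\dots,m\}$.*
- *(H2) $\det\psi_{\ge x}=\mathrm{sgn}^x$ for all $x\in F_{\rm odd}$.*

*There are then exactly $2^{|F_{\rm odd}|}$ such members, each of multiplicity one.*

Theorem 5.1 identifies these members and gives their characters $\rho_\pi$ in closed form. These are the archimedean data required by Arthur's multiplicity formula for Siegel automorphic forms of weight $\tau_{m,\ell}$, holomorphic or not. Representations with no minuscule $K$-type, which include some vector-valued highest weight modules, are not treated here.

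The proof is an induction on $m$ and uses no theta correspondence. Sections 2 and 3 describe the representations with a minuscule $K$-type and their behaviour under induction. Section 4 recalls the facts on packets that we use, and Section 5 states the full result. Section 6 shortens the unipotent summands that reach above $m$. Section 7 removes a summand $\delta_t\boxtimes R[a]$ whose top entry is $m$; this extends [MR3, Prop. 10.2]. The key point is that $t=0$ is allowed there. After adding two copies of a unipotent summand to $\psi$, we can then compute the packet both by parabolic and by cohomological induction. Comparing the two gives the theorem in Section 8. Section 9 deduces the scalar case.

## 2. Generalities and notation

### 2.1. The symplectic group

Write $G_n=\mathrm{Sp}(2n,\mathbb R)$ and let $E=\mathbb C^n$ be the standard representation of $K$, so that $\mathfrak p=S^2E\oplus S^2E^*$. Normalised parabolic induction is written $\times$ and $\rtimes$. Characters of $W_{\mathbb R}$ are identified with characters of $\mathbb R^\times$, and we put $\delta_0=1\oplus\mathrm{sgn}$. The coordinates of an infinitesimal character are called its *entries*. Identities between representations are understood in the Grothendieck group.

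### 2.2. Cohomological induction

Let $B\le A$ be integers and let $a=A-B+1=p+q$. Write $E=E_1\oplus E'\oplus E_2^*$ with $\dim E_1=p$ and $\dim E_2=q$. This defines a $\theta$-stable parabolic subalgebra $\mathfrak l\oplus\mathfrak u$ with $L=\mathrm U(p,q)\times G_{n-a}$ and
$$\mathfrak u\cap\mathfrak p=S^2E_1\oplus (E_1\otimes E')\oplus S^2E_2\oplus (E_2\otimes E'^*),$$
$$\mathfrak u\cap\mathfrak k=(E_1\otimes E'^*)\oplus (E_2\otimes E')\oplus (E_1\otimes E_2).$$

Let $\mathcal R^{B,A}_{p,q}(\sigma)$ be the Euler characteristic of the modules cohomologically induced from $\det^{A-n}\boxtimes\sigma$, with sign $+$ in degree $\dim(\mathfrak u\cap\mathfrak k)$. Its entries are $B,\dots,A$ together with those of $\sigma$.

By Blattner's formula [KV, Thms. 5.35 and 5.64], the multiplicity of a $K$-type $\tau$ in it is the alternating sum of the dimensions of the spaces
$$\mathrm{Hom}_{L\cap K}\big(\tau,\ {\det}_{E_1}^{A+1-q}\otimes{\det}_{E_2}^{A+1-p}\otimes{\det}_{E'}^{p-q}\otimes\sigma\otimes S(\mathfrak u\cap\mathfrak p)\otimes\Lambda^i(\mathfrak u\cap\mathfrak k)\big).\tag{2.1}$$
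The sum of these dimensions bounds the multiplicity of $\tau$ in each derived functor module.

## 3. Representations with a minuscule K-type

Let $\xi=\{\xi_1,\dots,\xi_n\}$ be a multiset of characters of $\mathbb R^\times$, each taken up to inversion. The composition factors of $I(\xi)=\xi_1\times\dots\times\xi_n\rtimes1$ depend only on $\xi$.

The restriction of $\bigoplus_\ell\tau_{m,\ell}$ to $M=\{\pm1\}^n$ is the regular representation. Hence $I(\xi)$ contains exactly one $\tau_{m,\ell}$, and contains it once. The index $\ell$ is the cardinality of
$$J=\{i:\xi_i(-1)=(-1)^{m+1}\}.$$
Let $\pi(\xi,m)$ be the composition factor containing this $K$-type. Then
$$\pi(\xi,m)^\vee=\pi(\xi,-m-1).\tag{3.1}$$

The next lemma is Zhu's theorem [Zhu] for scalar $K$-types. The argument is the usual one for fine $K$-types [Vog1, Ch. 4].

**Lemma 3.1.** *For $m\in\mathbb Z$, the map $\xi\mapsto\pi(\xi,m)$ is a bijection onto the set of irreducible representations containing some $\tau_{m,\ell}$.*

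*Proof.* Surjectivity is the subquotient theorem, and $\pi(\xi,m)$ determines $\ell$. Write $\xi_i=\eta_i|\cdot|^{\nu_i}$ with $\eta_i$ quadratic.

A $K$-equivariant homogeneous polynomial map $P:\mathfrak p^*\to\mathrm{Hom}(\tau',\tau)$ gives, by symmetrisation, a natural map $\mathrm{Hom}_K(\tau,\pi)\to\mathrm{Hom}_K(\tau',\pi)$. For $\pi=I(\xi)$ this map is polynomial in $\nu$, and its leading term is composition with $P(\nu)$. An element of $\mathfrak p^*$ is a pair of symmetric maps $X:E^*\to E$ and $X':E\to E^*$. Up to nonzero constants, $\nu$ corresponds to $X=X'=\mathrm{diag}(\nu)$.

Take $\tau=\tau'=\tau_{m,\ell}$. We obtain scalars depending only on $\pi(\xi,m)$. They are therefore polynomials in the $\nu_i^2$, symmetric in $J$ and in its complement. The polynomial $\mathrm{tr}(XX')^k$ and the Lie algebra action of $(XX')^k$ on $\Lambda^\ell E$ give the leading terms $\sum_i\nu_i^{2k}$ and $\sum_{i\in J}\nu_i^{2k}$. By induction on the degree, these scalars generate all polynomials with this symmetry. So they determine $\xi$. ∎

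**Remark 3.2.** If a $K$-type has highest weight $\mu$ with $\mu_1-\mu_n\ge2$, then $\mu$ and $\mu-2(e_1-e_n)$ are two of its weights, and they agree on $M$. So it occurs at least twice in some irreducible principal series.

**Lemma 3.3.** *If $m\ge1$ and $\xi$ does not contain $\mathrm{sgn}^{m+1}|\cdot|^{m}$, then $\pi(\xi,m)=\pi(\xi,m-1)$.*

*Proof.* Put $\tau=\det^m\otimes\Lambda^\ell E$ and $\tau'=\det^m\otimes\Lambda^\ell E^*=\tau_{m-1,n-\ell}$. Both occur in $I(\xi)$. The polynomials $\Lambda^\ell X$ and $\Lambda^\ell X'$ give natural maps
$$\mathrm{Hom}_K(\tau,\pi)\to\mathrm{Hom}_K(\tau',\pi)\to\mathrm{Hom}_K(\tau,\pi).$$
On $\pi(\xi,m)$ their composite is a polynomial with the symmetry above, whose leading term is a nonzero multiple of $\prod_{i\in J}\nu_i^2$.

Suppose that $\nu_i=m$ for some $i\in J$, and move $i$ to the last place. The weights $m+1$ and $m-1$ lie in different factors of the principal series $\mathrm{sgn}^{m+1}|\cdot|^m\rtimes 1$ of $\mathrm{SL}_2(\mathbb R)$. By induction in stages, $\tau$ and $\tau'$ lie in different factors of $I(\xi)$, so the composite vanishes.

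The polynomial is thus a nonzero multiple of $\prod_{i\in J}(\nu_i^2-m^2)$. Under our hypothesis it does not vanish, so $\pi(\xi,m)$ contains $\tau'$. ∎

For a virtual representation $X$, define the formal sum
$$\mathcal L_m(X)=\sum_\xi\,[X:\pi(\xi,m)]\;[\xi].$$
We put $[\xi][\xi']=[\xi\cup\xi']$, and let $\mathrm{sgn}$ act by twisting every member of $\xi$. For $\gamma=\chi\boxtimes R[a]$, with $\chi$ a character, put
$$\xi(\gamma)=\{\chi|\cdot|^x: x=\tfrac{1-a}2,\tfrac{3-a}2,\dots,\tfrac{a-1}2\}.$$

**Lemma 3.4.** *We have $\mathcal L_m((\chi\circ\det_a)\rtimes\sigma)=[\xi(\chi\boxtimes R[a])]\,\mathcal L_m(\sigma)$. If $\omega$ is a twist of the Speh representation attached to $\delta_t\boxtimes R[a]$ with $t>0$, then $\mathcal L_m(\omega\rtimes\sigma)=0$.*

*Proof.* The restriction of $\bigoplus_\ell\tau_{m,\ell}$ to $\mathrm O(b)\times\mathrm U(n-b)$ is $\big(\bigoplus_i\Lambda^i\mathbb C^b\big)\boxtimes\big(\bigoplus_\ell\tau_{m,\ell}\big)$. The first factor contains each character of $\mathrm O(b)$ once. It contains no $K$-type of $\omega$, since those have first coordinate at least $t+1\ge 2$.

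Apply Frobenius reciprocity. For $\sigma=\pi(\xi,m)$, note that $(\chi\circ\det_a)\rtimes\sigma$ is a subquotient of $I(\xi(\chi\boxtimes R[a])\cup\xi)$. ∎

**Lemma 3.5.** *Assume $A+B\ge0$, and put $\xi_0=\{\mathrm{sgn}^{A+1}|\cdot|^x:B\le x\le A\}$.*

1. *$\mathcal L_m(\mathcal R^{B,A}_{p,q}(\sigma))=0$ if $q>0$ and $p\le m+A$. This applies in particular if $q>0$ and $m\ge A$.*
2. *$\mathcal L_m(\mathcal R^{B,A}_{a,0}(\sigma))=0$ if $m<A$.*
3. *$\mathcal L_A(\mathcal R^{B,A}_{a,0}(\sigma))=[\xi_0]\cdot\mathrm{sgn}^a\mathcal L_{B-1}(\sigma)$.*

*Proof.* In (2.1), the centres of $\mathrm U(E_1)$ and $\mathrm U(E_2)$ act on the symmetric and exterior algebras with nonnegative degrees. Every weight of $\tau_{m,\ell}$ has all its coordinates in $\{m,m+1\}$.

If $q>0$, the centre of $\mathrm U(E_2)$ forces $-m\ge A+1-p$. Since $p\le a-1\le2A$, this proves (1). If $q=0$, the centre of $\mathrm U(E_1)$ forces $m\ge A$, which proves (2).

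If $q=0$ and $m=A$, only degree zero contributes. So the multiplicity of $\tau_{A,\ell}$ equals that of $\tau_{B-1,\ell-a}$ in $\sigma$. Both sides of (3) therefore vanish on irreducible $\sigma$ containing no $\tau_{B-1,\ell'}$. Since $I(\xi)$ is the sum of $\pi(\xi,B-1)$ and such representations, it suffices to take $\sigma=I(\xi)$.

The commutation of cohomological and parabolic induction ([KV, Ch. XI], [Mat, Thm. 2.2.3]), extended to all $B$ by coherent continuation, gives
$$\mathcal R^{B,A}_{a,0}(I(\xi))=\mathrm{sgn}^a\xi_1\times\dots\times\mathrm{sgn}^a\xi_{n-a}\rtimes\mathcal R^{B,A}_{a,0}(1).$$
The last factor is a representation of $G_a$ with entries $B,\dots,A$. It contains $\tau_{A,a}$ once and no other $\tau_{A,\ell}$, so its image under $\mathcal L_A$ is $[\xi_0]$. Lemma 3.4 concludes. ∎

**Lemma 3.6.** *Let $m\ge0$, and let $X$ be a standard module with integral infinitesimal character and $\mathcal L_m(X)\ne0$. Then every entry of absolute value greater than $m$ comes from a one-dimensional summand of the Langlands parameter of $X$.*

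*Proof.* By Lemma 3.4, $X=\chi_1\times\dots\times\chi_k\rtimes\sigma$, where $\sigma$ is a discrete series or a limit of discrete series with $\mathcal L_m(\sigma)\ne0$. If $\sigma$ has positive rank, let $c$ be the largest absolute value of its entries. Then $\sigma$ is of the form $\mathcal R^{c,c}_{1,0}(\sigma')$ or $\mathcal R^{c,c}_{0,1}(\sigma')$, and Lemma 3.5 gives $c\le m$. ∎

## 4. Arthur parameters and packets for Sp(2n,ℝ)

### 4.1. Blocks and characters

The summands of (1.1) are the *blocks* of $\psi$. We call $u(\eta,c)=\eta\boxtimes R[2c+1]$ *unipotent*, of *height* $c$. We call $\psi_j=\delta_{t_j}\boxtimes R[a_j]$ *discrete*, of height $A_j$. The height of $\psi$ is the largest height of its blocks.

The determinants of these blocks are $\eta$ and $\mathrm{sgn}^{a_j}$. For a sum of blocks $\alpha$, put $d(\alpha)=(\det\alpha)(-1)$.

Let $\Sigma(\psi)$ be the group of elements acting by a sign on each block. It contains $s_\psi=\psi(1,-1)$. The projection $\mathrm O(2n+1)\to\mathrm{SO}(2n+1)$ maps it onto $A(\psi)$.

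A character $\rho$ of $A(\psi)$ is thus a family of signs $\rho(\beta)$ indexed by the blocks, equal on isomorphic blocks and with product $1$. We extend $\rho$ multiplicatively to sums of blocks. The number of unipotent blocks is odd. So $\rho$ is determined by its values on the discrete blocks, together with its values on the unipotent blocks up to a common sign.

We use the Whittaker datum $\mathrm{Wh}_1$ of [MR3, §4.2]. Its generic discrete series have Harish-Chandra parameters $(\lambda_1,-\lambda_2,\lambda_3,\dots)$ with $\lambda_1>\lambda_2>\dots>0$. For $y\in\Sigma(\psi)$, put $\pi^A(\psi)(y)=\sum_\pi\mathrm{tr}\,\rho_\pi(y)\,\pi$.

### 4.2. The results on packets that we use

**(P1) Endoscopy** [Art, §2.2]. A sum of blocks $\alpha$ of dimension $N$ defines an irreducible representation $\pi_\alpha$ of $\mathrm{GL}_N(\mathbb R)$, with Whittaker-normalised twisted character $\tilde\pi_\alpha$. This is the transfer of a unique stable virtual character $\Theta_\alpha$ of a quasi-split group $H_\alpha$. The group $H_\alpha$ is symplectic if $N$ is odd. It is even orthogonal if $N$ is even, and then we work modulo the outer automorphism. If $s_\alpha=\pm1$, then $\Theta_\alpha$ is the character of a nonzero representation.

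If $s_\psi y$ has eigenspaces $\alpha$ and $\alpha'$, then $\pi^A(\psi)(y)$ is the endoscopic transfer of $\Theta_\alpha\otimes\Theta_{\alpha'}$. We write this as
$$\pi^A(\psi)(y)=\mathbf T(\tilde\pi_\alpha,\tilde\pi_{\alpha'}).$$
The bilinear map $\mathbf T$ commutes with parabolic induction. It sends twisted standard characters with parameters $\phi,\phi'$ to a signed sum of the standard modules with parameter $\phi\oplus\phi'$. The terms with largest exponents show that $\pi^A(\psi)(y)\ne0$.

**(P2) Parabolic induction** [Art, §2.4]. The restriction of $\pi^A(\psi\oplus\gamma\oplus\gamma^\vee)$ to $A(\psi)$ is $\pi_\gamma\rtimes\pi^A(\psi)$.

**(P3) Contragredients.** We have $\rho_{\pi^\vee}(\beta)=d(\beta)\rho_\pi(\beta)$ for every sum of blocks $\beta$ of even dimension. For tempered packets this is [Kal], and the general case follows by (P1).

**(P4) Cohomological induction.** Let $\psi=\psi_0\oplus\psi'$ be of good parity, with $\psi_0=\delta_t\boxtimes R[a]$, $t\ge0$ and $t+a$ odd. Put $A=(t+a-1)/2$ and $B=(t-a+1)/2$.

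Let $y\in\Sigma(\psi)$ be scalar on $\psi_0$. After replacing $y$ by $-y$ if necessary, its $(-1)$-eigenspace is $\psi_0^{\oplus f}\oplus\beta_y$, where $f\in\{0,1\}$ and $\beta_y\subset\psi'$ has even dimension. Let $y'\in\Sigma(\mathrm{sgn}^a\psi')$ be the element with $(-1)$-eigenspace $\mathrm{sgn}^a\beta_y$. Define
$$Y(\psi_0,\psi';y)=d(\beta_y)^a\sum_{p+q=a}(-1)^{f\left(\frac{a(a-1)}2+q\right)}\,\mathcal R^{B,A}_{p,q}\big(\pi^A(\mathrm{sgn}^a\psi')(y')\big).$$
*If $t>0$ and $t\ge t_j$ for every discrete block of $\psi'$, then $\pi^A(\psi)(y)=Y(\psi_0,\psi';y)$.*

This is the theorem of [MR1, §9] and [MR2, §4], written one block at a time; see also [MR3, §§4.4 and 18]. The factor $d(\beta_y)^a$ expresses that the smaller group carries the Whittaker datum $\mathrm{Wh}_{(-1)^a}$.

**(P5) Translation** [MR2, §§3.2–3.4]. Ordinary and twisted transfer commute with projection onto infinitesimal characters. They also commute with tensoring by finite-dimensional virtual representations whose characters agree at corresponding elements.

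### 4.3. Reduction to good parity

Put $V_m(\psi,\xi)=\rho_{\pi(\xi,m)}$, which is zero if $\pi(\xi,m)\notin\Pi(\psi)$. By (P2) and Lemma 3.4, for $\gamma=\chi\boxtimes R[a]$ we have
$$V_m(\psi\oplus\gamma\oplus\gamma^\vee,\ \xi(\gamma)\cup\xi)\big|_{A(\psi)}=V_m(\psi,\xi),\tag{4.1}$$
and the other spaces $V_m(\psi\oplus\gamma\oplus\gamma^\vee,\cdot)$ vanish. They all vanish if $\gamma$ involves an irreducible two-dimensional representation of $W_{\mathbb R}$.

An arbitrary parameter is $\psi\oplus\gamma\oplus\gamma^\vee$, where $\psi$ has good parity and no summand of $\gamma$ does. Its component group is $A(\psi)$. So (4.1), (3.1) and (P3) reduce all three questions to good parity and $m\ge0$, which we assume from now on.

## 5. Statement of the main theorem

For $C\subset\{1,\dots,m\}$, put
$$N_C(x)=|C\cap[x,m]|,\qquad \zeta_x=\mathrm{sgn}^{x+N_C(x)}.$$
Let $\mathcal C_m(\psi)$ be empty if (H1) or (H2) fails. Otherwise let it consist of the sets $C$ with $S\subset C\subset\{1,\dots,m\}$ and
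$$\det\psi_{\ge x}=\mathrm{sgn}^{N_C(x)}\qquad\text{for all }x\in F_{\rm even}.$$
In that case $C\cap F_{\rm odd}$ is arbitrary and determines $C$, so there are $2^{|F_{\rm odd}|}$ such sets.

Write $\langle\eta,c\rangle=\sum_{x=-c}^c\eta|\cdot|^x$, a formal sum of characters. We attach to $C$ the multiset $\xi_C$ defined by
$$\begin{aligned}\mathrm{sgn}^{|C|}+\sum_{\chi\in\xi_C}(\chi+\chi^{-1})={}&\sum_i\langle\eta_i,c_i\rangle+\sum_{j:\,B_j\le0}\big(\langle1,-B_j\rangle+\langle\mathrm{sgn},-B_j\rangle\big)\\&+\sum_{x\in S}\zeta_x\big(|\cdot|^x+|\cdot|^{-x}\big)+\sum_{x\in C\setminus S}\big(\langle\zeta_x,x\rangle-\langle\mathrm{sgn}\,\zeta_x,x\rangle\big).\end{aligned}\tag{5.1}$$

Call two discrete blocks an *inversion* if they can be labelled $\psi_j,\psi_k$ so that $A_j>A_k$, $t_j<t_k$, $t_j$ is odd and $t_k$ is even. Let $v_j$ be the number of inversions containing $\psi_j$.

**Theorem 5.1.** *Let $m\ge0$ and let $\psi$ be of good parity.*

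1. *For $C\in\mathcal C_m(\psi)$, formula (5.1) defines a multiset $\xi_C$, and these multisets are distinct.*
2. *The representation $\pi(\xi,m)$ belongs to $\Pi(\psi)$ if and only if $\xi=\xi_C$ for some $C\in\mathcal C_m(\psi)$. It then has multiplicity one.*
3. *The character $\rho$ attached to $\pi(\xi_C,m)$ is given by*
$$\rho(\psi_j)=(-1)^{\frac{a_j(a_j-1)}2+a_j|S\cap(A_j,m]|+v_j},\tag{5.2}$$
$$\rho(u(\eta,c))=\epsilon\,\eta(-1)^{|S|}\prod_{x\in F,\ x\le c}(\eta\zeta_x)(-1),\tag{5.3}$$
*where the sign $\epsilon$ is common to all unipotent blocks and makes the product over all blocks equal to $1$.*

Theorem 1.2 follows at once.

**Examples 5.2.** (a) Let $4\le2k\le n$, $m=k$ and $\psi=u(\mathrm{sgn}^k,n-k)\oplus\delta_{k-1}\boxtimes R[k]$. Then $S=\{1,\dots,k-1\}$ and $F=F_{\rm odd}=\{k\}$. The two members contain $\tau_{k,0}$ and $\tau_{k,2k}$. They are the contragredients of $\pi_n(k)$ and $\sigma_{n,k}$, as in [MR3, §8].

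(b) Let $n=12$, $m=4$ and $\psi=1\boxtimes(R[9]\oplus R[7]\oplus R[5]\oplus R[3]\oplus R[1])$. The sets $C$ are $\emptyset$, $\{1,2\}$, $\{3,4\}$ and $\{1,2,3,4\}$. The four members contain $\det^4$, $\tau_{4,4}$, $\tau_{4,8}$ and $\det^5$ respectively. None is a highest or lowest weight module, since the entry $1$ occurs four times.

## 6. A first reduction result

This is a real analogue of Mœglin's use of Jacquet modules for $p$-adic packets. The $\mathfrak n$-homology of unipotent real packets is also studied in [DHSX, App. C].

**Proposition 6.1.** *Suppose that $\psi$ has height $c>m\ge0$.*

1. *If a discrete block has height $c$, then all the spaces $V_m(\psi,\xi)$ vanish.*
2. *Otherwise, let $\psi^-$ be obtained by replacing each block $u(\eta,c)$ by $u(\eta,c-1)$, and let $\mu$ be the multiset of the corresponding characters $\eta|\cdot|^c$. Then $V_m(\psi,\mu\cup\xi)\simeq V_m(\psi^-,\xi)$ as representations of $\Sigma(\psi)=\Sigma(\psi^-)$, and the other spaces $V_m(\psi,\cdot)$ vanish.*

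*In particular, $V_m(\psi,\xi)\neq0$ implies $A_j\le m$ for all $j$.*

*Proof.* Let $\alpha\subset\psi$ be a sum of blocks, of dimension $N$, with $k$ blocks of height $c$. Call a Langlands parameter with the infinitesimal character of $\alpha$ *split* if all its entries $\pm c$ come from one-dimensional summands. Equivalently, its $k$ largest exponents equal $c$ and its $k$ smallest equal $-c$.

The exponents of a standard module dominate those of its composition factors. Hence the non-split standard modules and the non-split irreducible modules span the same subgroup. The same holds for twisted characters. Write $\equiv$ for congruence modulo this subgroup.

If $\alpha$ has a discrete block of height $c$, then $\tilde\pi_\alpha\equiv0$. Otherwise, let $\mu_\alpha$ be the irreducible principal series of $\mathrm{GL}_k(\mathbb R)$ formed from the characters $\eta|\cdot|^c$ of $\alpha$. We claim that
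$$\tilde\pi_\alpha\equiv\mathrm{Ind}(\mu_\alpha\otimes\tilde\pi_{\alpha^-}\otimes\mu_\alpha^\vee).\tag{6.1}$$
The module $X=\mu_\alpha\times\pi_{\alpha^-}\times\mu_\alpha^\vee$ has $\pi_\alpha$ as its Langlands quotient, compatibly with the Whittaker normalisations. So it suffices to show that $X$ has only one split composition factor. We may assume $k>0$.

Consider the normalised $\mathfrak n$-homology for the parabolic subgroup with Levi factor $\mathrm{GL}_k\times\mathrm{GL}_{N-2k}\times\mathrm{GL}_k$. Let $\mathcal J$ be the part of $H_0$ on which the first factor has entries $(-c,\dots,-c)$ and the third has entries $(c,\dots,c)$. This is the extreme central exponent allowed by the infinitesimal character. So it does not occur in higher homology [HS, Prop. 2.32], and $\mathcal J$ is exact.

The character of $\mathcal J(X)$ can be read from the induced character formula [HS, Thms. 3.6 and 5.7]. All entries of $\pi_{\alpha^-}$ lie strictly between $-c$ and $c$, so the only contributing term exchanges the two outer factors. Thus $\mathcal J(X)=\mu_\alpha^\vee\otimes\pi_{\alpha^-}\otimes\mu_\alpha$, which is irreducible.

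On the other hand, $\mathcal J$ is nonzero on every split irreducible module, by its Langlands embedding and Frobenius reciprocity. This proves (6.1).

Now apply $\mathbf T$ to the two eigenspaces of $s_\psi y$. By Lemma 3.6, $\mathcal L_m$ kills the non-split standard modules of $G$. By Lemma 3.4, $\mathcal L_m(\pi^A(\psi)(y))$ is therefore $0$ in case (1) and $[\mu]\,\mathcal L_m(\pi^A(\psi^-)(y))$ in case (2), for every $y$. ∎

## 7. A second reduction result

We keep the notation of (P4), but assume neither that $t$ is maximal nor that $t>0$. Put $B^*=\max(B-1,-B)$, and let $\xi_0$ be as in Lemma 3.5. For $\beta\subset\psi'$, put
$$\kappa(\beta)=\prod_{\psi_j\subset\beta,\ t_j>t}(-1)^{ta_j}.$$

**Proposition 7.1.** *The space $V_A(\psi,\xi)$ vanishes unless $\xi=\xi_0\cup\mathrm{sgn}^a\xi'$ for some $\xi'$, and in that case*
$$\dim V_A(\psi,\xi)=\dim V_{B^*}(\mathrm{sgn}^a\psi',\xi').$$
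*Suppose that this dimension is one, and let $\rho$ and $\rho'$ be the two characters. Then for every $\beta\subset\psi'$ of even dimension,*
$$\rho(\beta)=d(\beta)^{A-B^*}\kappa(\beta)\,\rho'(\mathrm{sgn}^a\beta),\qquad\rho(\psi_0)=(-1)^{a(a-1)/2}\kappa(\psi').$$

In [MR3], blocks are reordered by means of Trapa's mediocre range [Tra]. We use the translation method of [MR2] instead, and then determine the signs that it introduces.

*Proof.* Applying Proposition 6.1 to both sides, we may assume that $\psi'$ has height at most $A$. For $T\ge0$, put $\psi_0^T=\delta_{t+2T}\boxtimes R[a]$. For $T\ge1$, let $\mathrm{pr}_T$ be the projection onto the infinitesimal characters all of whose entries have absolute value less than $A+T$.

**Step 1: translation on $G$.** We claim that
$$\mathrm{pr}_T\big(Y(\psi_0^T,\psi';y)\otimes\Lambda^a\mathbb C^{2n}\big)=Y(\psi_0^{T-1},\psi';y).\tag{7.1}$$
Tensoring a cohomologically induced module by a finite-dimensional representation amounts to tensoring the inducing module by its restriction to $L$. Here $\mathbb C^{2n}|_L=U\oplus U^*\oplus\mathbb C^{2n-2a}$, with $\dim U=a$.

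A constituent survives $\mathrm{pr}_T$ only if it lowers the entry $A+T$. The first coordinate of its highest weight for $\mathrm U(p,q)$ must then be negative, and so all $a$ coordinates are negative. The only such constituent of $\Lambda^a\mathbb C^{2n}$ is $\Lambda^aU^*$. This gives (7.1).

**Step 2: translation on general linear groups.** Let $\alpha\subset\psi'$ be a sum of blocks, let $N=2a+\dim\alpha$, and put $W_i=\Lambda^i\mathbb C^N\otimes(\Lambda^i\mathbb C^N)^*$. We claim that
$$\mathrm{pr}_T(\pi_{\psi_0^T\oplus\alpha}\otimes W_i)=\begin{cases}0&\text{if }i<a,\\ \pi_{\psi_0^{T-1}\oplus\alpha}&\text{if }i=a.\end{cases}$$

We have $\pi_{\psi_0^T\oplus\alpha}=\pi_{\psi_0^T}\times\pi_\alpha$. For $t'>0$, the Speh representation attached to $\delta_{t'}\boxtimes R[a]$ is cohomologically induced from a character of $\mathrm{GL}_a(\mathbb C)$ [Vog2]. The complexified Lie algebra of this group is $\mathfrak{gl}_a\times\mathfrak{gl}_a$. For $\psi_0^T$, its two factors carry the segments $[B+T,A+T]$ and $[-A-T,-B-T]$.

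As in Step 1, a surviving constituent must lower all of the first segment and raise all of the second. For $i\le a$ this requires $i=a$, and the constituent is $\det^{-1}\otimes\det$, trivial on the remaining factor. This proves the claim unless $t=0$ and $T=1$.

In that case it remains to identify the translate of $\pi_{\psi_0^1}$. It is nonzero, since its bottom layer is nonzero. Moreover $\pi_{\psi_0^1}$ is a composition factor of $\mathrm{sgn}|\det|\times|\det|^{-1}$ [SS]. The same weight argument translates this last module into $1\times(\mathrm{sgn}\circ\det)=\pi_{\psi_0}$, which is irreducible. The claim follows.

Extend $W_i$ to the twisted group by exchanging its two factors. Its twisted character at $\tilde g$ is $\mathrm{tr}\,\Lambda^i(\tilde g^2)$. Up to a common sign, the eigenvalues of $\tilde g^2$ are those of the norm of $\tilde g$ in the standard representation $\mathrm{St}$ of $H_{\psi_0\oplus\alpha}$, with one more eigenvalue $1$ if $N$ is odd.

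So $\Lambda^i\mathrm{St}$ corresponds to $\pm W_i$ plus a combination of the $W_{i'}$ with $i'<i$. An irreducible module has only two extensions to the twisted group, so (P5) gives
$$\mathrm{pr}_T(\Theta_{\psi_0^T\oplus\alpha}\otimes\Lambda^i\mathrm{St})=\begin{cases}0&\text{if }i<a,\\ \pm\Theta_{\psi_0^{T-1}\oplus\alpha}&\text{if }i=a.\end{cases}\tag{7.2}$$
Fix $T_0\geq1$ with $t+2T_0>t_j$ for all $j$. Let $\varepsilon(\alpha)$ be the product of the signs in (7.2) for $1\le T\le T_0$.

**Step 3: comparison.** Let $\psi_0\oplus\alpha_y$ be the eigenspace of $s_\psi y$ containing $\psi_0$. On an endoscopic group, $\Lambda^a\mathbb C^{2n}$ corresponds to $\bigoplus_i\Lambda^i\mathrm{St}\otimes\Lambda^{a-i}\mathrm{St}'$, where $\mathrm{St}$ and $\mathrm{St}'$ are the standard representations of the two factors.

Start from (P4) for $\psi_0^{T_0}\oplus\psi'$ and translate $T_0$ times. By (7.1), (7.2) and (P5),
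$$\pi^A(\psi)(y)=\varepsilon(\alpha_y)\,Y(\psi_0,\psi';y).\tag{7.3}$$
Apply $\mathcal L_A$ and Lemma 3.5. If $B\le0$, use also (3.1) and (P3) to pass from $B-1$ to $-B$; in that case $A-B^*=t\equiv a+1\pmod 2$. We obtain the asserted vanishing, together with
$$\mathrm{tr}\big(y\,|\,V_A(\psi,\xi)\big)=\varepsilon(\alpha_y)\,(-1)^{f\frac{a(a-1)}2}\,d(\beta_y)^{A-B^*}\,\mathrm{tr}\big(y'\,|\,V_{B^*}(\mathrm{sgn}^a\psi',\xi')\big).\tag{7.4}$$
Taking $y=1$ gives the equality of dimensions.

**Step 4: the signs.** Suppose that the dimension is one. By (7.4), the function $y\mapsto\varepsilon(\alpha_y)$ is a character, and it is trivial on $-1$. Its value on the sign change of a block $\beta\subset\psi'$ is $\varepsilon(\beta)/\varepsilon(0)$. It remains to prove that $\varepsilon(0)=1$ and that $\varepsilon(\beta)=\kappa(\beta)$ for each such block.

(a) Let $\alpha=0$, or let $t=0$ and $\alpha$ be a unipotent block. Then $s_{\psi_0^T\oplus\alpha}=\pm1$. Both stable characters in (7.2) come from actual representations, and translation is an exact functor. So every sign is $+$, and $\varepsilon(\alpha)=1$.

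(b) Let $t>0$, and let $\beta$ be unipotent, or discrete with $t_j\le t$. Complete $\psi_0\oplus\beta$ to a parameter by adding one-dimensional blocks, and choose $y$ with $\alpha_y=\beta$. Both (7.3) and (P4) apply, and $\pi^A(\cdot)(y)\neq0$. So $\varepsilon(\beta)=1$.

(c) Let $\beta=\psi_j$ with $t_j>t$. Proposition 6.1 gives $A_j\le B^*$. This forces $B\le0$, since otherwise $t_j\le2A_j<2B\le t$. Consider the parameter $\psi^\flat=\psi_0\oplus\psi_j\oplus\mathrm{sgn}^{a+a_j}$.

By Lemma 3.3, (P4) and Lemma 3.5, exactly one of the spaces $V_{B^*}(\psi_j\oplus\mathrm{sgn}^{a_j},\cdot)$ is nonzero. It is a character, with value $(-1)^{a_j(a_j-1)/2}$ on $\psi_j$. So (7.4) gives a character $\rho^\flat=V_A(\psi^\flat,\xi^\flat)$ with
$$\rho^\flat(\psi_j)=\varepsilon(\psi_j)\,(-1)^{ta_j}\,(-1)^{a_j(a_j-1)/2}.$$

We can also apply (P4) to $\psi^\flat$ with $\psi_j$ as the distinguished block, because $t_j>t$. Since $A\ge A_j$, Lemma 3.5(1) shows that only $q=0$ contributes to $\mathcal L_A$. Hence $\rho^\flat(\psi_j)=(-1)^{a_j(a_j-1)/2}$, and so $\varepsilon(\psi_j)=(-1)^{ta_j}$. ∎

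## 8. Proof of Theorem 5.1

We argue by induction on $m$, for all $n$ at once.

### 8.1. Preliminary remarks

Adding two copies of a unipotent block $u$ does not change $\mathcal C_m(\psi)$ or the formulas (5.2) and (5.3). It adds $\xi(u)$ to $\xi_C$. By (4.1), the theorem for $\psi\oplus u\oplus u$ implies the theorem for $\psi$. The converse also holds, except for the value of $\rho$ on $u$.

Suppose that $\psi$ has height $c>m$. In case (1) of Proposition 6.1, condition (H1) fails, as required. In case (2), replacing $\psi$ by $\psi^-$ does not change $\mathcal C_m(\psi)$, (5.2) or (5.3), and it removes $\mu$ from $\xi_C$. So we may assume that $\psi$ has height at most $m$.

If $m=0$, then $\psi$ is a sum of quadratic characters. By (4.1) there is exactly one member, it has multiplicity one, and it is given by (5.1) with $C=\emptyset$. If both $1$ and $\mathrm{sgn}$ occur, Proposition 7.1 for $\psi_0=\delta_0$ gives $\rho(1)\rho(\mathrm{sgn})=1$. This is (5.3). From now on $m\ge1$.

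### 8.2. The case where a discrete block has height $m$

Write $\psi=\psi_0\oplus\psi'$, where $\psi_0$ is discrete and $A=m$. Then $B^*<m$, and the interval attached to $\psi_0$ is $I_0=\{B^*+1,\dots,m\}$. We apply Proposition 7.1 and the induction hypothesis for $(\mathrm{sgn}^a\psi',B^*)$.

The factor $d(\psi_j)^{A-B^*}$ equals $(-1)^{a_j|I_0|}$. The factor $\kappa(\psi_j)$ equals $-1$ exactly when $\psi_0$ and $\psi_j$ form an inversion. This proves (5.2), and we turn to the other assertions.

*Suppose that $B\ge1$.* Then $|I_0|=a$. Condition (H1) holds for $(\psi,m)$ if and only if it holds for $(\mathrm{sgn}^a\psi',B-1)$, and the two sets $F$ then coincide. For $x\in F$,
$$\det\psi_{\ge x}=\begin{cases}\det(\mathrm{sgn}^a\psi')_{\ge x}&\text{if }x\in F_{\rm odd},\\ \mathrm{sgn}^a\det(\mathrm{sgn}^a\psi')_{\ge x}&\text{if }x\in F_{\rm even}.\end{cases}$$
So $C'\mapsto C=I_0\cup C'$ is a bijection from $\mathcal C_{B-1}(\mathrm{sgn}^a\psi')$ onto $\mathcal C_m(\psi)$.

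We have $\zeta_x=\mathrm{sgn}^{A+1}$ for $x\in I_0$. For $x<B$, the character $\zeta_x$ of $C$ is $\mathrm{sgn}^a$ times that of $C'$. Hence $\xi_C=\xi_0\cup\mathrm{sgn}^a\xi_{C'}$.

In (5.3), the product over $F$ is the same for $(u,C)$ and for $(\mathrm{sgn}^au,C')$. The first factor changes by $\eta(-1)^a=d(u)^a$, up to a common sign. All this agrees with Proposition 7.1.

*Suppose that $B\le0$.* Put
$$\psi^\sharp=\delta_a\boxtimes R[t]\ \oplus\ u(1,-B)\oplus u(\mathrm{sgn},-B)\ \oplus\ \psi'.\tag{8.1}$$
The first block has segment $[1-B,A]$, so the previous case applies to $\psi^\sharp$. By inspection, $\psi$ and $\psi^\sharp$ have the same sets $S$, $F$ and $\mathcal C_m$, the same multisets $\xi_C$, and the same formula (5.3).

Apply Proposition 7.1 twice to $\psi^\sharp$, removing first $\delta_a\boxtimes R[t]$ and then $\delta_0\boxtimes R[1-2B]$. The total twist is $\mathrm{sgn}^{t+1}=\mathrm{sgn}^a$, the characters removed form $\xi_0$, and the total exponent of $d$ is $t$. A single application to $\psi$ gives the same three things.

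So $V_m(\psi,\xi)$ and $V_m(\psi^\sharp,\xi)$ have the same dimension, and their characters agree on pairs of unipotent blocks of $\psi'$. The theorem for $\psi$ follows.

### 8.3. The case where no discrete block has height $m$

Now $m\in F$. Put $g=u(\mathrm{sgn}^m,m)$ and $b=u(\mathrm{sgn}^{m+1},m)$, and let $k_g$ and $k_b$ be their multiplicities in $\psi$. By §8.1 we may assume $k_g,k_b\ge2$.

Say that a member of $\xi$ has *type $g$* if it is $\mathrm{sgn}^m|\cdot|^m$, and *type $b$* if it is $\mathrm{sgn}^{m+1}|\cdot|^m$. If $V_m(\psi,\xi)\ne0$, then $\xi$ has $k_g+k_b$ members of these two types. We have two ways to count them.

- By (4.1), removing $g\oplus g$ removes two members of type $g$, and removing $b\oplus b$ removes two of type $b$.
- We have $g\oplus b=\delta_0\boxtimes R[2m+1]$. By Proposition 7.1, a parameter containing $g\oplus b$ gives at least two members of type $b$. Moreover $\rho(g)\rho(b)=(-1)^m$ when the multiplicity is one.

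*Suppose that $k_g$ is even and $k_b$ is odd.* Removing pairs, we reach $k_g=2$ and $k_b=1$. Among three members there would then be two of type $g$ and two of type $b$. So all the spaces $V_m(\psi,\xi)$ vanish. This agrees with the theorem, because $m\in F_{\rm odd}$ and $\det\psi_{\ge m}=\mathrm{sgn}^{m+1}$.

In the other three parity cases, the same counts show that every $\xi$ with $V_m(\psi,\xi)\neq0$ is of exactly one of two kinds.

- *First kind:* $k_b$ is even, and $\xi$ has exactly $k_b$ members of type $b$.
- *Second kind:* $k_g$ is odd, and $\xi$ has exactly $k_g-1$ members of type $g$.

Since $\det\psi_{\ge m}=\mathrm{sgn}^{m(k_g+k_b)+k_b}$, a set $C\in\mathcal C_m(\psi)$ can omit $m$ only if $k_b$ is even. It can contain $m$ only if $k_g$ is odd. We show that the two kinds correspond to these two possibilities.

*First kind.* Let $k_b$ be even, and let $\psi_1$ be $\psi$ with all copies of $b$ removed. By (4.1), the multisets of the first kind correspond to the $\xi_1$ that have no member of type $b$ and satisfy $V_m(\psi_1,\xi_1)\ne0$.

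For $\xi_1$ with no member of type $b$, Lemma 3.3 gives $V_m(\psi_1,\xi_1)=V_{m-1}(\psi_1,\xi_1)$. Conversely, by Proposition 6.1, the condition $V_{m-1}(\psi_1,\xi_1)\neq0$ excludes members of type $b$. Finally,
$$\mathcal C_{m-1}(\psi_1)=\{C\in\mathcal C_m(\psi):m\notin C\}.$$

The induction hypothesis now gives multiplicity one, (5.1) and (5.2). It also gives (5.3) for all blocks other than $b$; for $g$, the extra factor at $x=m$ equals $1$. For $b$, the right side of (5.3) satisfies $\rho(g)\rho(b)=(-1)^{|S|+|F|}=(-1)^m$, which is the relation found above.

*Second kind.* Let $k_g$ be odd. Write $\psi=g\oplus\psi''$ and put $\psi^\circ=g\oplus\mathrm{sgn}\,\psi''$. We compute the packet of
$$\psi\oplus b\oplus b=(g\oplus b)\oplus(b\oplus\psi'')$$
first by (4.1) and then by Proposition 7.1. In the latter, $\xi_0=\xi(b)$, $B^*=A=m$ and $\kappa=1$. This gives
$$\dim V_m(\psi,\xi)=\dim V_m(\psi^\circ,\mathrm{sgn}\,\xi).$$

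The block $b$ occurs $k_g-1$ times in $\psi^\circ$. So $\xi$ is of the second kind for $\psi$ exactly when $\mathrm{sgn}\,\xi$ is of the first kind for $\psi^\circ$, a case already settled. The multiplicity is therefore one, and $\rho(\beta)=\rho^\circ(\mathrm{sgn}\,\beta)$ for every $\beta\subset\psi''$ of even dimension. This determines $\rho$, since $g$ also occurs in $\psi''$.

For $x\le m$ we have
$$\det\psi^\circ_{\ge x}=\mathrm{sgn}^{\dim\psi_{\ge x}-1}\det\psi_{\ge x}.$$
So $C\mapsto C^\circ=C\setminus\{m\}$ is a bijection from the sets in $\mathcal C_m(\psi)$ containing $m$ onto the sets in $\mathcal C_m(\psi^\circ)$ omitting $m$. It multiplies every $\zeta_x$ by $\mathrm{sgn}$.

In (5.1) for $C$ we have $\zeta_m=\mathrm{sgn}^{m+1}$. So the term $x=m$ turns the contribution $\langle\mathrm{sgn}^m,m\rangle$ of the distinguished block $g$ into $\langle\mathrm{sgn}^{m+1},m\rangle$. Hence $\xi_C=\mathrm{sgn}\,\xi_{C^\circ}$.

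Formula (5.2) is unchanged. Formula (5.3) is unchanged up to a common sign when $\eta$ and all the $\zeta_x$ are multiplied by $\mathrm{sgn}$. This proves the theorem for the second kind and completes the induction. ∎

## 9. The case where the K-type is scalar

We prove Theorem 1.1. By Lemma 3.1, an irreducible representation containing $\det^m$ is determined by its infinitesimal character. So we must decide when some $\xi_C$ contains no character of the form $\bar\eta|\cdot|^x$, where $\bar\eta=\mathrm{sgn}^{m+1}$.

Replace each discrete block with $B_j\le0$ by three blocks as in (8.1). This changes neither $D$, nor (S2), nor $\mathcal C_m(\psi)$, nor the $\xi_C$. So assume that all $B_j\ge1$. Then $D$ is the union of the $I_j$ and of the multiset $D_u$ of the $c_i$ with $\eta_i=\bar\eta$. Let $w(x)$ be the coefficient of $\bar\eta|\cdot|^x$ on the right side of (5.1).

*The conditions are necessary.* Suppose that $\xi_C$ contains no $\bar\eta|\cdot|^x$. Then $w(x)=0$ for $x\ge1$.

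If $\zeta_x=\bar\eta$ for some $x\in C$, the largest such $x$ would satisfy $w(x)\ge w(x+1)+1$, which is impossible. So $\zeta_x=\mathrm{sgn}^m$ for all $x\in C$. In other words, the $k$-th largest element of $C$ is congruent to $m-k$ modulo $2$. It follows that
$$w(x)=|D_u\cap[x,\infty)|-|(C\setminus S)\cap[x,\infty)|\qquad(x\ge0).\tag{9.1}$$

Hence $C$ is the multiset of positive elements of $D$, and $w(0)$ is the multiplicity of $0$ in $D$. By (5.1), $w(0)$ equals $1$ if $|C|\equiv m+1\pmod 2$, and $0$ otherwise. This proves (S1).

Now assume only (S1), and put $C=D\setminus\{0\}$. Then (H1) holds, and
$$\det\psi_{\ge x}=\mathrm{sgn}^{m\dim\psi_{\ge x}+N_C(x)}\qquad(x\in F).$$
So the conditions on $F_{\rm even}$ hold, and $C\in\mathcal C_m(\psi)$ if and only if (H2) holds. Condition (H2) says that $x+N_C(x)\equiv m\pmod2$ for all $x\in F_{\rm odd}$. This congruence is automatic for $x\in C$ and for $x=m$. For the other $x$, the condition is exactly (S2). Thus (S2) is necessary.

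*The conditions are sufficient.* Assume (S1) and (S2). We have just seen that $C=D\setminus\{0\}$ lies in $\mathcal C_m(\psi)$. By (S1), $\zeta_x=\mathrm{sgn}^m$ for all $x\in C$. So (9.1) holds, and $w(x)=0$ for $x\ge1$.

Finally, $\det\psi=1$ gives $|D|\equiv m\pmod2$. So $w(0)=1$ exactly when $\mathrm{sgn}^{|C|}=\bar\eta$, and $w(0)=0$ otherwise. Hence $\pi(\xi_C,m)$ contains $\det^m$.

By Theorem 5.1, this representation has multiplicity one. Its character is given by (5.2) and (5.3), applied to the original $\psi$ with $C=D\setminus\{0\}$. ∎
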